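\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\rej}{\mathit{rej}}
\newcommand{\run}{\mathit{run}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\pop}{\mathtt{pop}}
\newcommand{\here}{\mathtt{here}}
\newcommand{\skp}{\mathtt{skip}}
\newcommand{\tr}[1]{\xhookrightarrow{#1}}
\newcommand{\EXP}{\textsf{EXPTIME}}
\newcommand{\TWOEXP}{\textsf{2-EXPTIME}}

\title{A Short Proof for Adaptive Synchronisation\\ of Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

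\begin{document}
\maketitle

\begin{abstract}
An observer sees the stack of a pushdown automaton, but not its state, and
feeds it letters one at a time in order to drive it into a fixed state.
Balasubramanian and Thejaswini proved that deciding whether she can succeed is
\TWOEXP-complete, and \EXP-complete if the automaton is deterministic. We give
a short proof of this theorem.

For the lower bounds, we reduce directly from alternating Turing machines, and
write only moves on the stack, never configurations. For the upper bounds, a
single saturation procedure with three rules covers both cases. On a
deterministic automaton with $k$ possible initial states it takes time
$n^{O(k)}$, where the earlier bound was $n^{O(k^3)}$.
\end{abstract}

\section{Introduction}

To synchronise a machine is to bring it into a known state without knowing
where it started. If the input has to be fixed in advance, then the question
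whether this can be done is undecidable already for deterministic pushdown
automata~\cite{FWY}. Balasubramanian and Thejaswini~\cite{BT} introduced an
\emph{adaptive} version, in which an observer watches the stack and picks each
letter in the light of what she has seen. They showed that this version is
\TWOEXP-complete in general and \EXP-complete for deterministic automata,
whether the initial state ranges over all states or over a given subset.

Their proof, which is the only one we know of, passes through three auxiliary
synchronisation problems. The lower bounds then go through alternating
pushdown systems with Boolean variables, whose hardness (see also~\cite{GY})
is shown by pushing and processing whole Turing machine configurations. The
general upper bound invokes the algorithm of~\cite{BEM} for alternating
pushdown systems. The deterministic one needs a separate algorithm for runs
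with few leaves, which compresses runs, enumerates their shapes and builds
product automata along each shape.

In this paper we prove the same theorem without any of these stages. Our two
reductions consist of three and five kinds of transitions, completed in a
common way. In the first, the tape of a Turing machine is the observer's set
of possible states. In the second, the tape is not stored at all: a symbol is
looked up in the list of past moves when it is challenged. For the upper
bounds we compute the ways in which the observer can empty the stack. When the
automaton is deterministic, every inference in this computation has a short
description, and this alone saves an exponential. The only external results we
use are the characterisation of deterministic time by alternating
space~\cite{CKS} and Chebyshev's bound on the $\ell$-th prime.

The individual tools have earlier sources. From~\cite{BT} we keep the
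accepting and rejecting sinks, the fresh stack symbol which selects the
initial states, the representation of a valuation by a set of states, and
inequality~\eqref{eq:split}. Simulating exponential time with a stack and a
small tape, and recovering a tape symbol from the previous visit to its cell,
go back to Cook~\cite{Cook}. A depth-first traversal of the computation tree
is also used in~\cite{BT}, and undoing moves from a log goes back to
Bennett~\cite{Bennett}. Distributing a tape over many finite automata is
standard for intersection problems~\cite{Kozen,SW,BCM}. Challenging a move by
unwinding the stack is standard for pushdown games~\cite{CKS,Wal}, and related
\TWOEXP{} bounds for hidden control states are known in module
checking~\cite{ALMSV,Boz}. Counting by residues modulo small primes appears
in~\cite{SM} and, for pushdown games, in~\cite{FZ}. Finally, our three rules
are a form of the usual saturation method for pushdown
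games~\cite{BEM,Wal,CH}. What we contribute is the direct form of the two
reductions, and the observation that saturation is already fast enough in the
deterministic case.

\medskip\noindent\textbf{Roadmap:}
Section~\ref{sec:prelim} defines the problems and states the theorem.
Section~\ref{sec:form} gives a formulation which is convenient for reductions.
Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:upper}
the upper bounds.

\section{Preliminaries}\label{sec:prelim}

The notions in this section are those of~\cite{BT}. We write $\eps$ for the
empty word and $\Z_N$ for the integers modulo $N$.

\subsection{Pushdown Automata}

A \emph{pushdown automaton} (PDA) $\Pc=(Q,\Sigma,\Gamma,\delta)$ has finite
non-empty sets of states, input letters and stack symbols, and a finite set
$\delta$ of transitions $(q,A)\tr{\sigma}(q',\omega)$, where $q,q'\in Q$,
$\sigma\in\Sigma$, $A\in\Gamma$ and $\omega\in\Gamma^*$. Such a transition
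reads $\sigma$, changes the state from $q$ to $q'$ and replaces the top symbol
$A$ by $\omega$. Stacks are written with the top on the left. There is a
bottom symbol $\bot\in\Gamma$, and $\omega$ ends in $\bot$ whenever $A=\bot$.
The PDA is \emph{deterministic} if each triple $(q,\sigma,A)$ has exactly one
transition.

\subsection{Adaptive Synchronisation}

What the observer knows is described by a \emph{pseudo-configuration}
$(S,\gamma)$, where $S\subseteq Q$ is the non-empty set of states she
considers possible and $\gamma\in\Gamma^*$ is the stack. After giving a letter
she sees which word was pushed. The \emph{successors} of $(S,A\eta)$ under
$\sigma$ are therefore
\[
  \Succ(S,A\eta,\sigma)=\{(S_\omega,\omega\eta): S_\omega\neq\emptyset\},
  \quad\text{where }
  S_\omega=\{q' : (q,A)\tr{\sigma}(q',\omega)\text{ for some }q\in S\}.
\]
A \emph{synchroniser} from $(I,\gamma)$ to a state $s$ is a finite tree
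labelled by pseudo-configurations, with root $(I,\gamma)$, such that
\begin{itemize}
\item each inner vertex carries a letter, and has one child for each of its
      successors under that letter;
\item each leaf has a label of the form $(\{s\},\eta)$.
\end{itemize}
We write $(I,\gamma)\Rightarrow s$ if there is one.

\subsection{The Four Problems}

The problem \textsc{Subset-Ada-Sync} is the following.
\begin{quote}
\emph{Given:} A PDA $\Pc$, a non-empty set $I\subseteq Q$ and a stack
$\gamma\in\Gamma^*$.\\
\emph{Decide:} Does $(I,\gamma)\Rightarrow s$ hold for some state $s$?
\end{quote}
\textsc{Ada-Sync} is the special case $I=Q$. The prefix \textsc{Det} restricts
either problem to deterministic PDAs. Our goal is the following theorem.

\begin{theorem}[Balasubramanian and Thejaswini~\cite{BT}]\label{thm:main}
The problems \textsc{Ada-Sync} and \textsc{Subset-Ada-Sync} are complete for
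\TWOEXP. Their restrictions \textsc{Det-Ada-Sync} and
\textsc{Det-Subset-Ada-Sync} are complete for \EXP.
\end{theorem}

It is enough to prove the lower bounds for $I=Q$ (Theorems~\ref{thm:lowdet}
and~\ref{thm:lownd}) and the upper bounds for arbitrary $I$
(Theorems~\ref{thm:upnd} and~\ref{thm:updet}).

\section{A Formulation with Safe Letters}\label{sec:form}

In a reduction we would like to choose the initial set and the target, and to
forbid letters by leaving out transitions. One construction permits all three.

Let $\Pc$ be a PDA with a \emph{sink} $\acc$, that is, a state whose
transitions are precisely $(\acc,A)\tr{\sigma}(\acc,A)$ for all $\sigma$ and
$A$. A letter $\sigma$ is \emph{safe} at $(S,A\eta)$ if $(q,\sigma,A)$ has a
transition for every $q\in S$. A pseudo-configuration is \emph{winning} if it
has a synchroniser to $\acc$ in which the letter at each inner vertex is safe.
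This is an adaptive analogue of careful synchronisation of partial
automata~\cite{Mar}.

\begin{lemma}\label{lem:safe}
Given such a $\Pc$, a non-empty $I\subseteq Q\setminus\{\acc\}$ and
$\gamma\in\Gamma^*$, one can construct in polynomial time an instance of
\textsc{Ada-Sync} which is positive iff $(I,\gamma)$ is winning. If no triple
has more than one transition in $\Pc$, then the new PDA is deterministic.
\end{lemma}

\begin{proof}
Fix $q_I\in I$. Obtain $\Pc'$, with states $Q'=Q\cup\{\rej\}$, by adding a
stack symbol $\#$ and the following transitions for every letter $\sigma$.
\begin{itemize}
\item With $\#$ on top, $\acc$ stays in $\acc$ and leaves the stack unchanged.
      Every other state $q\in Q'$ pops $\#$, and moves to $q$ if $q\in I$ and
      to $q_I$ otherwise.
\item Each triple $(q,\sigma,A)$ with $q\in Q'$ which still has no transition
      gets $(q,A)\tr{\sigma}(\rej,A)$.
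\end{itemize}
The instance is $(\Pc',\#\gamma)$. The root $(Q',\#\gamma)$ cannot be a leaf,
and under every letter its successors are $(\{\acc\},\#\gamma)$ and
$(I,\gamma)$. The first is its own only successor, which forces the target to
be $\acc$. So the instance is positive iff $(I,\gamma)\Rightarrow\acc$ in
$\Pc'$.

In a synchroniser from $(I,\gamma)$ to $\acc$ in $\Pc'$, the symbol $\#$ never
occurs. A vertex whose set contains $\rej$ is not a leaf, and so has a child
whose set contains $\rej$. As the tree is finite, there is no such vertex. Now
a letter which is unsafe in $\Pc$ puts $\rej$ into a successor, while a safe
letter has the same successors in $\Pc$ and $\Pc'$. Hence these synchronisers
are exactly those of $\Pc$ which use only safe letters.
\end{proof}

\section{Why Adaptive Synchronisation is Hard}\label{sec:lower}

We first fix a notation for alternating Turing machines, and then give the two
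reductions. Both PDAs have a sink $\acc$, whose transitions we do not list.

\subsection{Alternating Turing Machines}

A machine $\Mc$ has a tape alphabet $\Lambda$ with blank $\Box$, and an
initial control state $z_0$. A \emph{move} $t=(a,b,d,z)$ reads $a$, writes
$b$, shifts the head by $d\in\{-1,0,1\}$ and enters the control state $z$. The
machine is given by finitely many \emph{rules} $z\to t_1\cdots t_m$ with
$m\ge0$. Intuitively, in state $z$ it chooses a rule existentially and then
makes all $m$ moves universally. A rule \emph{follows} $t$ if its left side is
the state entered by $t$. Let $T$ consist of the moves in the rules and the
initial move $t_0=(\Box,\Box,0,z_0)$.

A \emph{tape} is a map $\tau:\Z_N\to\Lambda$, where cells are numbered
\emph{relative to the head}. The move $t=(a,b,d,z)$ is \emph{enabled} at
$\tau$ if $\tau(0)=a$. Whether or not it is enabled, we define the tape
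$\tau\cdot t$ by
\begin{equation}\label{eq:tape}
  (\tau\cdot t)(i)=
  \begin{cases}
    b & \text{if } i+d=0 \text{ in } \Z_N,\\
    \tau(i+d) & \text{otherwise.}
  \end{cases}
\end{equation}
The \emph{accepting} pairs form the least set with the following property.
\begin{quote}
$(*)$\quad If $t$ is enabled at $\tau$, a rule $z\to t_1\cdots t_m$ follows
$t$, and $(\tau\cdot t,t_j)$ is accepting for all $1\le j\le m$, then
$(\tau,t)$ is accepting.
\end{quote}
We say that $\Mc$ \emph{accepts on $\Z_N$} if $(\tau_0,t_0)$ is accepting,
where $\tau_0$ is the blank tape.

\begin{proposition}\label{prop:atm}
Let $L$ be in \EXP{} (resp.\ \TWOEXP). From a word $w$ one can compute in
polynomial time a machine $\Mc$ and a number $\ell\ge1$ in unary such that,
for every $N\ge\ell$ (resp.\ $N\ge2^\ell$), we have $w\in L$ iff $\Mc$ accepts
on $\Z_N$.
\end{proposition}

\begin{proof}
Chandra, Kozen and Stockmeyer~\cite{CKS} showed that \EXP{} is alternating
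polynomial space and \TWOEXP{} is alternating exponential space. So $L$ is
accepted by an ordinary one-tape alternating machine which stays within $\ell$
(resp.\ $2^\ell$) cells, including those of $w$, with $\ell$ polynomial in
$|w|$. Add states which first write $w$ on a blank tape and return the head.
Closing the tape into a cycle of length $N$ identifies no two visited cells.

We may assume that each non-halting state has a move on each symbol. Give an
existential state $z$ the rule $z\to t$ for each of its moves $t$. Give a
universal state one rule for each symbol, listing all its moves on that
symbol. Give an accepting state $z$ the rule $z\to\eps$, and a rejecting state
no rule. Then $(*)$ is the usual definition of acceptance.
\end{proof}

\subsection{Reduction for Deterministic PDA}

Let $\Mc$ and $\ell$ come from a language in \EXP, and put $N=\ell$. The
observer will traverse a computation tree of $\Mc$ depth first. Her set of
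possible states will be the graph $[\tau]=\{(i,\tau(i)):i\in\Z_N\}$ of the
current tape, and the stack will list the moves still to be done or undone.

For a move $t=(a,b,d,z)$, define a partial map $f_t$ on $\Z_N\times\Lambda$ by
\[
  f_t(0,a)=(-d,b),\qquad f_t(i,c)=(i-d,c)\quad\text{for } i\ne0 .
\]
This map is injective. It is defined on all of $[\tau]$ iff $t$ is enabled at
$\tau$, and in that case it maps $[\tau]$ onto $[\tau\cdot t]$,
by~\eqref{eq:tape}.

The states of $\Pc$ are $\acc$ and the pairs $x\in\Z_N\times\Lambda$. The
stack symbols are $\bot$, and $t$ and $\bar t$ for each $t\in T$. The input
letters are $\pop$ and the rules of $\Mc$. For each $t\in T$ and each rule
$\rho=(z\to t_1\cdots t_m)$ following $t$, the transitions are
\begin{align*}
  (x,t) &\tr{\ \rho\ } (f_t(x),\,t_1\cdots t_m\bar t\,)
     &&\text{if $f_t(x)$ is defined},\\
  (x,\bar t\,) &\tr{\pop} (f_t^{-1}(x),\,\eps)
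     &&\text{if $f_t^{-1}(x)$ is defined},\\
  (x,\bot) &\tr{\pop} (\acc,\,\bot).
\end{align*}
No triple has more than one transition. The pushed word does not depend on
$x$, so a set of pairs has exactly one successor under a safe letter. We write
$\vdash$ for such a step.

\begin{lemma}\label{lem:dfs}
We have $([\tau],t)\vdash^*(S,\eps)$ iff $(\tau,t)$ is accepting and
$S=[\tau]$.
\end{lemma}

\begin{proof}
Suppose that $(\tau,t)$ is accepting by the rule $z\to t_1\cdots t_m$. By
induction on $(*)$,
\[
  ([\tau],t)\vdash([\tau\cdot t],t_1\cdots t_m\bar t\,)
  \vdash^*([\tau\cdot t],t_2\cdots t_m\bar t\,)
  \vdash^*\cdots\vdash^*([\tau\cdot t],\bar t\,)\vdash([\tau],\eps).
\]
For the converse we use induction on the number of steps. The first letter is
safe, so it is a rule $z\to t_1\cdots t_m$ following $t$, the move $t$ is
enabled, and we arrive at $([\tau\cdot t],t_1\cdots t_m\bar t\,)$. The
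remaining steps split into $m$ shorter sequences, which remove
$t_1,\dots,t_m$ in turn without touching the stack below, and a last step
which pops $\bar t$. Applying the induction hypothesis for $j=1,\dots,m$ in
order, we find that $(\tau\cdot t,t_j)$ is accepting and that the $j$-th
sequence ends with the set $[\tau\cdot t]$. Hence $(\tau,t)$ is accepting, and
$S=f_t^{-1}([\tau\cdot t])=[\tau]$.
\end{proof}

The sink can be entered only when $\bot$ is on top, and then $\pop$ sends
every state to it. So $([\tau_0],t_0\bot)$ is winning iff
$([\tau_0],t_0)\vdash^*(S,\eps)$ for some $S$, that is, iff $\Mc$ accepts on
$\Z_N$. Since $\Pc$ can be built in polynomial time, Lemma~\ref{lem:safe}
gives the following.

\begin{theorem}\label{thm:lowdet}
\textsc{Det-Ada-Sync} is \EXP-hard.
\end{theorem}

\subsection{Reduction for Non-deterministic PDA}

Now let $\Mc$ and $\ell$ come from a language in \TWOEXP. Let $\Pi$ be the set
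of the first $\ell$ primes and let $N\ge2^\ell$ be their product. By
Chebyshev's bound, the $\ell$-th prime is $O(\ell\log\ell)$.

This time the stack holds the moves made along one branch of the computation.
The observer chooses the rules and the PDA chooses the branch. The PDA may also
challenge the latest move, and the observer must then show that it read the
right symbol. She does so by popping moves until she finds the last one which
wrote to the same cell. The claim ``cell $i\in\Z_N$ contains $c$'' is
represented by the set of states
\[
  \langle i,c\rangle=\{(p,\ i\bmod p,\ c):p\in\Pi\}.
\]
To pop a move, she has to name a prime which certifies that it wrote
elsewhere.

The states of $\Pc$ are $\run$, $\acc$ and the triples $(p,r,c)$ with
$p\in\Pi$, $r\in\Z_p$ and $c\in\Lambda$. The stack alphabet is
$T\cup\{\bot\}$. The input letters are the rules of $\Mc$, a letter $\here$,
and a letter $\skp_p$ for each $p\in\Pi$. In the following list,
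$t=(a,b,d,z)$ ranges over $T$ and $\rho=(z\to t_1\cdots t_m)$ over the rules
following $t$.
\begin{align*}
  (\run,t) &\tr{\ \rho\ } (\run,\,t_jt)
     &&\text{for } 1\le j\le m,\\
  (\run,t) &\tr{\ \rho\ } ((p,0,a),\,\eps)
     &&\text{for } p\in\Pi,\\
  ((p,r,c),t) &\tr{\skp_{p'}} ((p,r+d,c),\,\eps)
     &&\text{if } p\ne p' \text{ or } r+d\ne0 \text{ in } \Z_p,\\
  ((p,r,c),t) &\tr{\here} (\acc,\,t)
     &&\text{if } c=b \text{ and } r+d=0 \text{ in } \Z_p,\\
  ((p,r,c),\bot) &\tr{\here} (\acc,\,\bot)
     &&\text{if } c=\Box.
\end{align*}
Each stack $\eta\in T^*\bot$ determines a tape $\tau_\eta$, by
$\tau_\bot=\tau_0$ and $\tau_{t\eta}=\tau_\eta\cdot t$.

\begin{example}
Suppose that $t_1$ writes $c$ and moves right, $t_2$ moves left, and $t_3$
reads $c$. A challenge to $t_3$ leads to $(\langle0,c\rangle,t_2t_1t_0\bot)$.
As $0-1$ is odd, $\skp_2$ is safe and leads to
$(\langle-1,c\rangle,t_1t_0\bot)$. Now $-1+1=0$ and $t_1$ wrote $c$, so the
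observer wins with $\here$.
\end{example}

\begin{lemma}\label{lem:lookup}
For $\eta\in T^*\bot$, the pseudo-configuration $(\langle i,c\rangle,\eta)$ is
winning iff $\tau_\eta(i)=c$.
\end{lemma}

\begin{proof}
We use induction on $\eta$. Note that $\here$ wins at once whenever it is
safe. If $\eta=\bot$, then no other letter is safe, and $\here$ is safe iff
$c=\Box$. Now let $\eta=t\eta'$ with $t=(a,b,d,z)$. We follow the two cases
of~\eqref{eq:tape}.

If $i+d=0$ in $\Z_N$, then $i+d$ vanishes modulo every $p\in\Pi$. So no
$\skp_p$ is safe, and $\here$ is safe iff $c=b$. In this case
$\tau_\eta(i)=b$.

Otherwise, as $N$ is the product of the primes in $\Pi$, the number $i+d$ is
non-zero modulo some $p\in\Pi$. So $\here$ is unsafe and $\skp_p$ is safe.
Every safe letter has the single successor $(\langle i+d,c\rangle,\eta')$,
which by induction is winning iff $c=\tau_{\eta'}(i+d)$. In this case
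$\tau_\eta(i)=\tau_{\eta'}(i+d)$.
\end{proof}

\begin{lemma}\label{lem:branch}
For $\eta\in T^*\bot$ and $t\in T$, the pseudo-configuration
$(\{\run\},t\eta)$ is winning iff $(\tau_\eta,t)$ is accepting.
\end{lemma}

\begin{proof}
Let $t=(a,b,d,z)$. The safe letters are exactly the rules
$z\to t_1\cdots t_m$ following $t$, including those with $m=0$. The successors
under such a rule are
\[
  (\langle0,a\rangle,\eta),\qquad
  (\{\run\},t_1t\eta),\ \dots,\ (\{\run\},t_mt\eta).
\]
By Lemma~\ref{lem:lookup}, the first is winning iff $t$ is enabled at
$\tau_\eta$. Thus $(\{\run\},t\eta)$ is winning iff $t$ is enabled at
$\tau_\eta$ and, for some rule following $t$, all the $(\{\run\},t_jt\eta)$
are winning. Since $\tau_{t\eta}=\tau_\eta\cdot t$, this is the condition in
$(*)$. The forward implication of the lemma follows by induction on the
synchroniser, and the backward one by induction on $(*)$.
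\end{proof}

In particular, $(\{\run\},t_0\bot)$ is winning iff $\Mc$ accepts on $\Z_N$.
The PDA has $2+|\Lambda|\sum_{p\in\Pi}p$ states and can be built in polynomial
time, so Lemma~\ref{lem:safe} applies again.

\begin{theorem}\label{thm:lownd}
\textsc{Ada-Sync} is \TWOEXP-hard.
\end{theorem}

\section{How to Decide Adaptive Synchronisation}\label{sec:upper}

Fix an instance $(\Pc,I,\gamma)$ of size $n$. We can try all targets in turn,
so we also fix $s\in Q$. We describe one algorithm for deciding whether
$(I,\gamma)\Rightarrow s$, and then bound its running time in the two cases.

\subsection{Emptying the Stack}

We allow the observer to discard the stack, including $\bot$, once she has
succeeded. Formally, a \emph{step} from $(S,A)$ is a non-empty set of the form
$\Succ(S,A,\sigma)$ or, if $S=\{s\}$, the \emph{discarding step}
$\{(\{s\},\eps)\}$. An \emph{emptying tree} from $(S,\omega)$ is a finite tree
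with root $(S,\omega)$ in which every leaf has an empty stack, and every inner
vertex $(R,A\eta)$ has the children
$(R_1,\omega_1\eta),\dots,(R_m,\omega_m\eta)$ for some step
$\{(R_1,\omega_1),\dots,(R_m,\omega_m)\}$ from $(R,A)$. The sets of states at
its leaves are its \emph{exits}.

We have $(I,\gamma)\Rightarrow s$ iff some emptying tree from $(I,\gamma)$ has
$\{s\}$ as its only exit. Indeed, the leaves of a synchroniser can be extended
by discarding steps. Conversely, cutting each branch of such an emptying tree
at its first vertex with the set $\{s\}$ leaves a synchroniser.

Let $W$ consist of $\eps$, the stack symbols, and all suffixes of $\gamma$ and
of the words pushed by $\delta$. Then $|W|=O(n)$. We derive statements
$(S,\omega)\rhd\Fc$, where $\omega\in W$ and $\Fc$ is a family of non-empty
sets of states, by three rules.
\begin{itemize}
\item[(R0)] $(S,\eps)\rhd\{S\}$.
\item[(R1)] If $\{(S_1,\omega_1),\dots,(S_m,\omega_m)\}$ is a step from
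  $(S,A)$ and $(S_i,\omega_i)\rhd\Fc_i$ for all $i$, then
  $(S,A)\rhd\bigcup_i\Fc_i$.
\item[(R2)] If $A\omega\in W$, $(S,A)\rhd\{S_1,\dots,S_m\}$ with the $S_i$
  distinct, and $(S_i,\omega)\rhd\Fc_i$ for all $i$, then
  $(S,A\omega)\rhd\bigcup_i\Fc_i$.
\end{itemize}

\begin{lemma}\label{lem:rules}
We have $(I,\gamma)\Rightarrow s$ iff $(I,\gamma)\rhd\{\{s\}\}$ is derivable.
\end{lemma}

\begin{proof}
($\Leftarrow$) By induction on derivations, if $(S,\omega)\rhd\Fc$, then
$\Fc$ is the family of exits of an emptying tree from $(S,\omega)$. For (R0),
take a single vertex. For (R1), put the trees of the premises below a new
root. For (R2), append $\omega$ to all stacks in the tree of the first
premise, and replace each leaf $(S_i,\omega)$ by the tree for
$(S_i,\omega)\rhd\Fc_i$. In particular, derivable families are non-empty.

($\Rightarrow$) It now suffices to show the following: if $\omega\in W$ and an
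emptying tree from $(S,\omega)$ has all its exits in $\Fc$, then
$(S,\omega)\rhd\Fc'$ for some $\Fc'\subseteq\Fc$. We use induction on the
number of vertices. If $\omega=\eps$, use (R0). If $\omega$ is a single
symbol, apply the induction hypothesis to the children of the root and
use~(R1).

Otherwise $\omega=A\omega'$ with $\omega'\ne\eps$. Steps rewrite only the top
symbol, so every branch has a first vertex with stack $\omega'$, and up to
that vertex the suffix $\omega'$ is untouched. This vertex is neither the root
nor a leaf. Cutting the tree at these vertices and deleting the suffix
$\omega'$ gives a smaller emptying tree from $(S,A)$. By induction,
$(S,A)\rhd\{S_1,\dots,S_m\}$, where each $(S_i,\omega')$ labels some vertex at
which we cut. The subtree at such a vertex is also smaller, so
$(S_i,\omega')\rhd\Fc_i$ for some $\Fc_i\subseteq\Fc$. Now use (R2).
\end{proof}

An \emph{inference} is an instance of one of the rules, written out with its
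premises and its conclusion. Suppose that every inference which can occur in a
derivation of $(I,\gamma)\rhd\{\{s\}\}$ can be written with at most $B$ bits.
The algorithm lists all inferences of at most this length. It then scans the
list repeatedly, marking each conclusion whose premises are marked, until
nothing changes. There are $2^{O(B)}$ inferences, and every scan but the last
marks a new conclusion. So this decides whether $(I,\gamma)\Rightarrow s$ in
time $2^{O(B)}n^{O(1)}$, and it remains to bound $B$.

\subsection{Running Time for Non-deterministic PDA}

A family of sets of states can be written with $2^n$ bits, and an inference
has at most $2^n+1$ premises. So we can take $B=2^{O(n)}$.

\begin{theorem}\label{thm:upnd}
\textsc{Subset-Ada-Sync} is in \TWOEXP.
\end{theorem}

\subsection{Running Time for Deterministic PDA}

Let $\Pc$ be deterministic and let $k=|I|$. Under a given letter, each state
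of $S$ contributes one state to one successor. Hence every step
$\{(S_1,\omega_1),\dots,(S_m,\omega_m)\}$ from $(S,A)$, the discarding step
included, satisfies
\begin{equation}\label{eq:split}
  |S_1|+\dots+|S_m|\le|S|.
\end{equation}
The rules preserve this inequality. Write $\|\Fc\|=\sum_{R\in\Fc}|R|$.

\begin{lemma}\label{lem:weight}
Every derivable statement $(S,\omega)\rhd\Fc$ has $\|\Fc\|\le|S|$. Moreover,
every use of (R1) or (R2) in a derivation satisfies
$\sum_i\|\Fc_i\|\le\sum_i|S_i|\le|S|$.
\end{lemma}

\begin{proof}
We use induction on derivations; (R0) is immediate. The inequality
$\sum_i|S_i|\le|S|$ is~\eqref{eq:split} for (R1), and is the induction
hypothesis on the first premise for (R2). In both rules, induction gives
$\|\Fc_i\|\le|S_i|$ for each $i$. Finally,
$\|\bigcup_i\Fc_i\|\le\sum_i\|\Fc_i\|$.
\end{proof}

Consider a derivation of $(I,\gamma)\rhd\{\{s\}\}$. By
Lemma~\ref{lem:weight}, the set on the left of $\rhd$ is never larger in a
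premise than in the conclusion, so it always has at most $k$ elements. By the
same lemma, each inference mentions $O(k)$ states in total, counted with
repetitions. All sets are non-empty, so it also mentions only $O(k)$ sets and
$O(k)$ words of $W$. A state or a word of $W$ can be named with $O(\log n)$
bits. Writing sets and families as lists, we can therefore take
$B=O(k\log n)$.

\begin{theorem}\label{thm:updet}
\textsc{Det-Subset-Ada-Sync} can be solved in time $n^{O(k)}$, where $k=|I|$.
In particular, it is in \EXP.
\end{theorem}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have reproved the classification of~\cite{BT} with two direct reductions
and one algorithm. The proof also shows where the exponential gap between the
two cases comes from. A deterministic automaton can only divide the observer's
possible states among the outcomes she sees, so that all outcomes together
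have a short description. A non-deterministic automaton can create new
uncertainty at any time, and can use it to challenge any move of a computation
whose tape is too long to be held in a set of states. Our reductions store
moves as stack symbols, and so they do not address the question about
one-counter automata raised in~\cite{BT}.

\end{document}
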